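\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand\ra{\rightarrow}
\newcommand{\Oct}{\mathbb{O}}
\newcommand{\tp}{\mathsf{T}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\HHom}{Hom}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}

\theoremstyle{remark}
\newtheorem{rems}[equation]{Remarks}
\newtheorem{qn}[equation]{Question}

\title[K\"ulshammer's question and the octonions]
{On K\"ulshammer's question for $G_2$: an elementary proof via octonions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $2$ and let $q>3$ be odd.
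Bate, Martin and R\"ohrle showed that infinitely many conjugacy classes of homomorphisms
$D_{2q}\times C_2\ra G_2(k)$ restrict to a single class on a Sylow $2$-subgroup.
We prove their theorem directly from the multiplication rule of the split octonions.
The restrictions are conjugate by the dihedral identity $u^{-1}\tau u=\tau u^2$, and the
homomorphisms are distinguished by the ratio of two octonion products.
The argument needs no root subgroups and no centralizers.
We also recover their result on nonabelian $1$-cohomology, using a unipotent group of dimension $3$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $G$ be a linear algebraic group over an algebraically closed field $k$ of characteristic $p>0$,
and let $\Gamma$ be a finite group with Sylow $p$-subgroup $\Gamma_p$.
The elements of $\HHom(\Gamma,G)$ are called {\em representations} of $\Gamma$ in $G$, and two of them
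are {\em conjugate} if they differ by an inner automorphism of $G$.
When $p$ divides $|\Gamma|$ there may be infinitely many conjugacy classes of representations.
K\"ulshammer asked whether $\Gamma_p$ alone is responsible for this \cite[Sec.~2]{kuls}.

\begin{qn}
\label{qn:K}
Does the restriction map $\HHom(\Gamma,G)/G\ra \HHom(\Gamma_p,G)/G$ between the sets of
conjugacy classes have finite fibres?
\end{qn}

It does for $G=\GL_n(k)$ \cite[Sec.~2]{kuls}, and Slodowy extended this to connected reductive groups
in good characteristic \cite[I.5, Thm.~3]{slodowy}.
Cram found a counterexample in which $G$ is neither connected nor reductive \cite{cram}.
The first counterexample with $G$ connected and reductive is due to Bate, Martin and R\"ohrle,
and the purpose of this note is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Thm.~1.2]{BMR}}]
\label{thm:main}
Let $p=2$ and let $G$ be simple of type $G_2$. For an odd integer $q>3$, put
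\[
\Gamma= D_{2q}\times C_2= \langle r,s,z\mid r^q= s^2= z^2= 1,\ srs^{-1}= r^{-1},\ [r,z]= [s,z]= 1\rangle,
\]
with Sylow $2$-subgroup $\Gamma_2=\langle s,z\rangle$.
There is a family $(\rho_a)_{a\in k}$ in $\HHom(\Gamma,G)$, no two members of which are conjugate,
such that all the $\rho_a|_{\Gamma_2}$ lie in one conjugacy class.
\end{thm}

The proof in \cite{BMR} draws on calculations with the root subgroups of $G_2$ from \cite[Sec.~7]{BMRT}.
A commutation formula taken from there shows that the restrictions are conjugate.
To separate the $\rho_a$, one determines the centralizer of $\rho_a(r)$ in $G$, forces a conjugating
element into a subgroup of type $A_1$, and then solves a conjugacy problem in that subgroup.
Uchiyama has since given counterexamples of types $E_6$ \cite[Thm.~1.14]{uchiyamaE} and
$D_4$ \cite{uchiyamaD}, and Lond and Martin have studied Question~\ref{qn:K} with an algebraic group
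in place of $\Gamma$ \cite{LM}.
Closest to our setting is Uchiyama's counterexample for $D_{2q}\times C_2$ in the non-connected group
$\SL_3(k)\rtimes C_2$ \cite[Thm.~1.15]{uchiyamaE}.
Our representations also take values in this group, which we view as a subgroup of $G_2$;
but we must exclude conjugating elements from the whole of $G_2$.

The family we use is essentially that of \cite{BMR}; it is the verification that is different.
We let $G$ act on the octonions. The commutation formula then comes down to the fact that
$u^{-1}\tau u=\tau u^2$ whenever $\tau$ inverts $u$.
The analysis of conjugating elements disappears altogether, because the parameter $a$ can be read off from $\rho_a$:
for $X$ in a certain eigenspace of $\rho_a(r)$, the products of $X$ with $\rho_a(s)X$ and with $\rho_a(sz)X$
are in the ratio $(1+a):a$.
The only result we quote in the proof is the classical description of $G_2$ as the automorphism group of the octonions.
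The idea of pairing a vector with its image under an involution is borrowed from the study of
involutions in symplectic groups in characteristic $2$ (see \cite{AS}).

In Section~\ref{sec:nonabelian} we deduce the cohomological form of the counterexample.
This is \cite[Thm.~1.3]{BMR}, except that the group used there has dimension $5$.

\begin{thm}
\label{thm:H1fibre}
Let $k$, $\Gamma$ and $\Gamma_2$ be as in Theorem~\ref{thm:main}.
Then $\Gamma$ acts on a maximal unipotent subgroup $V$ of $\SL_3(k)$ in such a way that
some fibre of the restriction map $\HH^1(\Gamma,V)\ra \HH^1(\Gamma_2,V)$ is infinite.
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

From now on $p=2$. Write $x\cdot y$ and $x\times y$ for the usual dot and cross products on $k^3$.
In Zorn's model \cite[Sec.~1.8]{SV}, the split octonion algebra $\Oct$ consists of the arrays
$\left(\begin{smallmatrix}\xi&x\\ y&\eta\end{smallmatrix}\right)$ with $\xi,\eta\in k$ and $x,y\in k^3$,
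multiplied by the rule
\[
\begin{pmatrix}\xi&x\\ y&\eta\end{pmatrix}
\begin{pmatrix}\xi'&x'\\ y'&\eta'\end{pmatrix}
=
\begin{pmatrix}
\xi\xi'+x\cdot y' & \xi x'+\eta' x+y\times y'\\
\xi' y+\eta y'+x\times x' & \eta\eta'+y\cdot x'
\end{pmatrix}.
\]
The group $\Aut(\Oct)$ of $k$-algebra automorphisms is a simple algebraic group of type $G_2$ \cite[Thm.~2.3.5]{SV}.
There is only one such group up to isomorphism, so we take $G=\Aut(\Oct)$.
We use the standard automorphisms
\[
A\colon \begin{pmatrix}\xi&x\\ y&\eta\end{pmatrix}\mapsto \begin{pmatrix}\xi&Ax\\ A^{-\tp}y&\eta\end{pmatrix}
\quad (A\in \SL_3(k)),
\qquad
\tau\colon \begin{pmatrix}\xi&x\\ y&\eta\end{pmatrix}\mapsto \begin{pmatrix}\eta&y\\ x&\xi\end{pmatrix},
\]
where $A^{-\tp}$ is the inverse transpose of $A$.
(They preserve the product by the identity $Ax\times Ax'=A^{-\tp}(x\times x')$ and by the symmetry of the rule, respectively.)
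Thus $\SL_3(k)\leq G$, $\tau^2=1$ and $\tau A\tau=A^{-\tp}$.
In particular, {\em $\tau$ inverts every symmetric matrix in $\SL_3(k)$}.

Since $q$ is odd, we can choose $\lambda\in k^*$ of order $q$. Consider the symmetric matrices
\[
t=\begin{pmatrix}\lambda&0&0\\ 0&\lambda&0\\ 0&0&\lambda^{-2}\end{pmatrix},\qquad
M=\begin{pmatrix}0&0&1\\ 0&0&1\\ 1&1&0\end{pmatrix},\qquad
N=M^2=\begin{pmatrix}1&1&0\\ 1&1&0\\ 0&0&0\end{pmatrix},
\]
and put $n_a=I+aN$ for $a\in k$. As $N^2=0$, we have $n_a\in\SL_3(k)$ and $n_an_b=n_{a+b}$.
Together with $t$, the $n_a$ generate an abelian group on which $\tau$ acts by inversion.
So $\tau n_a$ is an involution that inverts $t$ and commutes with the involution $n_1$, and
\[
\rho_a(r)=t,\qquad \rho_a(s)=\tau n_a,\qquad \rho_a(z)=n_1
\]
defines a representation $\rho_a$ of $\Gamma$ in $G$.

\medskip
\noindent{\em The restrictions are conjugate.}
The matrix $u=I+\sqrt{a}\,M$ is unipotent and symmetric, it commutes with $N$, and $u^2=n_a$. Hence
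\[
u^{-1}\rho_0(s)u=u^{-1}\tau u=\tau u^2=\rho_a(s),\qquad u^{-1}\rho_0(z)u=n_1=\rho_a(z).
\]

\medskip
\noindent{\em The representations are not conjugate.}
Fix $a\in k$ and consider the following condition on $\rho\in\HHom(\Gamma,G)$, the products being taken in $\Oct$:
\begin{equation}
\label{eqn:test}
a\,X\bigl(\rho(s)X\bigr)=(1+a)\,X\bigl(\rho(sz)X\bigr)
\quad\text{for all $X\in\Oct$ with $\rho(r)X=\lambda X$.}
\end{equation}
Since $G$ acts by $k$-algebra automorphisms, this condition depends only on the conjugacy class of $\rho$.
It therefore suffices to show that $\rho_b$ satisfies it if and only if $b=a$.

The element $t$ fixes $\xi$ and $\eta$, and it scales the coordinates of $x$ by $\lambda,\lambda,\lambda^{-2}$
and those of $y$ by $\lambda^{-1},\lambda^{-1},\lambda^{2}$.
As $q>3$, its $\lambda$-eigenspace consists of the elements
$X=\left(\begin{smallmatrix}0&x\\ 0&0\end{smallmatrix}\right)$ with $x=(x_1,x_2,0)$.
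For these we have $x\cdot Nx=x_1^2+x_2^2=x\cdot x$.
Writing $e=\left(\begin{smallmatrix}1&0\\ 0&0\end{smallmatrix}\right)\in\Oct$, we obtain
\[
X\bigl(\rho_b(s)X\bigr)
=\begin{pmatrix}0&x\\ 0&0\end{pmatrix}\begin{pmatrix}0&0\\ n_bx&0\end{pmatrix}
=(x\cdot n_bx)\,e=(1+b)(x\cdot x)\,e.
\]
Since $\rho_b(sz)=\rho_{b+1}(s)$, this also gives $X\bigl(\rho_b(sz)X\bigr)=b\,(x\cdot x)\,e$.
Now $x\cdot x\neq 0$ for $x=(1,0,0)$, so $\rho_b$ satisfies \eqref{eqn:test} exactly when
$a(1+b)=(1+a)b$, that is, when $b=a$. This proves Theorem~\ref{thm:main}. \qed

\begin{rems}
(i). The subgroup $\SL_3(k)$ is a subsystem subgroup of $G$ corresponding to the long roots.
Our $\tau$, $n_a$ and $u$ play the parts of the elements called $s_\alpha\kappa_\omega(1)$, $\kappa_\omega(a)$
and $u(\sqrt a)$ in \cite[Sec.~2]{BMR}.
If $q=3$ then $t$ is a scalar matrix and commutes with $u$, so the $\rho_a$ are all conjugate.

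(ii). The two halves of the proof can be read as statements about the pair of symmetric bilinear forms
with Gram matrices $n_a$ and $n_{a+1}$. On $k^3$ these pairs are all congruent, since $u^{\tp}n_bu=n_{a+b}$.
On the orthogonal summand $x_3=0$, which $t$ singles out, the two forms are proportional and their ratio determines $a$.
On the complementary line they do not depend on $a$.
So the example reflects the failure of cancellation for pairs of symmetric forms in characteristic $2$,
a phenomenon discussed by Waterhouse \cite{waterhouse}.

(iii). The group $G$ preserves the norm $\xi\eta+x\cdot y$ of $\Oct$ \cite[Sec.~1.2]{SV}, and hence its polar form $B$.
Adding an orthogonal summand with trivial action gives $G\leq \SO_{2m}(k)\leq \Symp_{2m}(k)$ for every $m\geq 4$,
and leaves the $\lambda$-eigenspace of $t$ unchanged.
On that eigenspace we have $B(X,\rho_b(s)X)=x\cdot n_bx$, so we may replace the octonion product by $B$ in \eqref{eqn:test}.
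It follows that the $\rho_a$ remain pairwise non-conjugate in $\Symp_{2m}(k)$.
Hence the conclusion of Theorem~\ref{thm:main} also holds for $\SO_{2m}(k)$ and $\Symp_{2m}(k)$ for all $m\geq 4$.
\end{rems}

\section{Nonabelian 1-cohomology}
\label{sec:nonabelian}

We deduce Theorem~\ref{thm:H1fibre} by the usual passage from representations to cocycles, as in \cite[Sec.~3]{BMR}.
If $\Gamma$ acts on a group $V$ by automorphisms $w\mapsto {}^{\gamma}w$, then a {\em $1$-cocycle} is a map
$\theta\colon\Gamma\ra V$ with $\theta(\gamma\delta)=\theta(\gamma)\,{}^{\gamma}\theta(\delta)$ for all $\gamma,\delta\in\Gamma$.
The set $\HH^1(\Gamma,V)$ is obtained by identifying each $\theta$ with the cocycles
$\gamma\mapsto w\,\theta(\gamma)\,({}^{\gamma}w)^{-1}$ for $w\in V$.

Let $v=(1,1,0)$, so that $v\cdot v=0$. Let $V\leq\SL_3(k)$ be the group of unipotent matrices that stabilize the flag
\[
0\subset kv\subset v^{\perp}\subset k^3 .
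\]
This is a maximal unipotent subgroup of $\SL_3(k)$, connected and of dimension $3$.
It is normalized by $t$, which stabilizes the flag.
It is also normalized by $\tau$: taking perpendicular subspaces preserves the flag, so $V$ is closed under transposition.
Since $Mx=(x_3,x_3,x_1+x_2)$, the matrix $M$ maps each nonzero term of the flag into the preceding one.
So $V$ contains $I+\sqrt a\,M$ and $n_a$ for all $a\in k$.

The $\rho_a$ therefore take values in $N_G(V)$ and agree modulo $V$.
Let $\Gamma$ act on $V$ by ${}^{\gamma}w=\rho_0(\gamma)w\rho_0(\gamma)^{-1}$.
Then $\theta_a(\gamma)=\rho_a(\gamma)\rho_0(\gamma)^{-1}$ is a $1$-cocycle with values in $V$, and
\[
w\,\theta_a(\gamma)\,({}^{\gamma}w)^{-1}=w\rho_a(\gamma)w^{-1}\rho_0(\gamma)^{-1}
\qquad (w\in V,\ \gamma\in\Gamma).
\]
Thus $\theta_a$ and $\theta_b$ have the same class if and only if $\rho_a$ and $\rho_b$ are conjugate under $V$,
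and likewise after restriction to $\Gamma_2$.
By Section~\ref{sec:proof}, the classes of the $\theta_a$ in $\HH^1(\Gamma,V)$ are distinct.
They all restrict to the trivial class in $\HH^1(\Gamma_2,V)$, because the conjugating element
$I+\sqrt a\,M$ lies in $V$. This proves Theorem~\ref{thm:H1fibre}. \qed

\end{document}
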